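# A short proof of the quantitative stability of the Clifford torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi and Zhou proved that a surface of positive genus in $S^3$ with Willmore energy at most $2\pi^2+\delta^2$ is, after a Möbius transformation, $C\delta$-close to the Clifford torus. The closeness holds for the parametrization in $W^{2,2}$, for the conformal factor in $L^\infty$, and for the conformal class. We give a short proof of their theorem for the same class of varifolds. The linear rate comes from Parseval's identity, one test function and Wente's inequality.

## 1. Introduction

Let $T=\mathbb R^2/(2\pi\mathbb Z)^2$, with coordinates $(\theta,\varphi)$. The Clifford torus is the image of
$$f_0=\tfrac1{\sqrt2}(e^{i\theta},e^{i\varphi}):T\to S^3\subset\mathbb C^2=\mathbb R^4 .$$
The Willmore energy of a surface or 2-varifold in $S^3$ is $\mathcal W=\int(1+\frac14|H|^2)\,d\mu$, where $H$ is the mean curvature vector in $S^3$. As in [BZ2, Appendix B], *unit density* means $\Theta^2(\mu,x)=1$ at every point of the support.

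**Theorem 1** (Bi–Zhou [BZ2, Theorem 1.2]). *There are universal constants $\delta_0,C>0$ with the following property. Let $V$ be an integral 2-varifold in $S^3$ with unit density and $H\in L^2(\mu)$, whose support $\Sigma$ has genus at least one. Suppose that $\mathcal W(V)\le2\pi^2+\delta^2$ with $0<\delta\le\delta_0$. Then, after a Möbius transformation of $S^3$, there is a homeomorphism $f:T\to\Sigma$ with*
$$f^*g_{S^3}=e^{2u}(a\,d\theta^2+2b\,d\theta\,d\varphi+c\,d\varphi^2),$$
*where $a,b,c$ are constants, and*
$$\|f-f_0\|_{W^{2,2}}+\|u\|_{L^\infty}+|a-\tfrac12|+|b|+|c-\tfrac12|\le C\delta .$$

### Previous work

Marques and Neves [MN] proved the inequality $\mathcal W\ge2\pi^2$ and its equality case. Theorem 1 is the positive-genus analogue of the estimate of De Lellis and Müller [DM] for spheres. Ndiaye and Schätzle [NS] showed that the Clifford torus minimizes $\mathcal W$ near its conformal class in each codimension. Ni and Wang [NW] recently proved the Willmore inequality for all tori in $S^n$, also using balancing and Fourier analysis. These last two results are not stability estimates, and we do not use them.

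The only proof of Theorem 1 that I know of is the one in [BZ2]. It has four parts:

1. A blow-up analysis shows that conformal parametrizations converge in $W^{2,2}$ and their conformal factors converge in $L^\infty$ (§2).
2. The five-parameter family of Marques and Neves gives a Möbius image with $\|H\|_{L^2}\le C\delta$. This needs uniform area estimates near the boundary of the Möbius group (§3 and Appendix A).
3. A Jacobi equation coupled to a Cauchy–Riemann system is inverted modulo rotations (§4).
4. A bi-Lipschitz smoothing handles varifolds (Appendix B).

### What is new

For a constant metric $g=a\,d\theta^2+2b\,d\theta\,d\varphi+c\,d\varphi^2$, put
$$K(g)=\frac{a+c}{2\sqrt{ac-b^2}}\ge1 .$$
This number is scale invariant. It equals $1$ exactly for multiples of $g_0=\frac12(d\theta^2+d\varphi^2)$. Write $\langle\cdot\rangle$ for the mean over $T$ with respect to $d\theta\,d\varphi$. Our main step is the following estimate. Weak immersions are defined in §2.

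**Theorem 2.** *There are $\varepsilon_0,C>0$ with the following property. Let $f:T\to S^3$ be a weak immersion with $f^*g_{S^3}=\rho g$, where $g$ is constant and is scaled so that $\langle\rho\rangle=1$. Suppose that*
$$\langle f\rangle=0,\qquad K(g)\le1+\varepsilon_0,\qquad \mathcal W(f)\le2\pi^2+\delta^2,\qquad 0<\delta\le\varepsilon_0 .$$
*Then for some $R\in O(4)$,*
$$\|Rf-f_0\|_{W^{2,2}}+\|\rho-1\|_{L^\infty}+|g-g_0|\le C\delta .$$

Theorem 2 assumes no closeness of $f$ to $f_0$ and no uniform bound on $\rho$. Its proof (§3) is a direct computation, with no compactness argument and no min-max theory. It replaces parts 2 and 3 above.

It also makes the blow-up analysis of part 1 unnecessary, since we only need to know that the conformal class is nearly square. In §4 we deduce this from Hausdorff convergence by a length–area argument. Ordinary mollification replaces part 4.

Every theorem quoted in §2 is also an input to [BZ2], except Hersch's elementary balancing lemma. No result of [BZ2] is used.

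**Credit for ideas.** Bounding the area of a balanced torus by Fourier analysis goes back to Li–Yau [LY], Montiel–Ros [MR] and Bryant [Br]. For rectangular classes near the square, that bound falls short of $2\pi^2$. Our observation is that a single test of the mean curvature equation recovers twice the shortfall. Estimating conformal factors through a Jacobian structure is due to Müller–Šverák [MS] and Hélein [Hél]. We apply this idea to $\rho$ rather than $\log\rho$, which lets the estimate close without prior control of $\rho$.

## 2. Conventions and quoted results

A *weak immersion* of a closed smooth surface $M$ is a map $f\in W^{2,2}\cap W^{1,\infty}(M,S^3)$ whose induced metric $\gamma$ satisfies
$$\lambda^{-1}\gamma_0\le\gamma\le\lambda\gamma_0\quad\text{a.e.}\tag{1}$$
for a smooth metric $\gamma_0$ and some $\lambda<\infty$ depending on $f$. Its mean curvature vector in $\mathbb R^4$ is $\vec H=\gamma^{ij}(\partial_{ij}f)^\perp=H-2f$, and $\mathcal W(f)=\frac14\int|\vec H|^2d\mu_\gamma$.

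Suppose that $\gamma=\rho g$ with $g$ constant. Differentiating this relation shows that $\Delta_gf=g^{ij}\partial_{ij}f$ is normal to the surface, so
$$\Delta_gf=\rho\,(H-2f).\tag{2}$$

We use uniformization, the Möbius invariance of $\mathcal W$ for smooth surfaces, and the following results.

**(A)** [LY] A smooth immersion of a closed surface in $S^3$ has $\mathcal W\ge4\pi$. It is an embedding if $\mathcal W<8\pi$.

**(B)** [MN, Theorem A] A smooth closed embedded surface of positive genus in $S^3$ has $\mathcal W\ge2\pi^2$. Equality holds only for Möbius images of the Clifford torus.

**(C)** [S, BK, KLS] The infimum $\beta_m$ of $\mathcal W$ over smooth closed orientable surfaces of genus $m$ in $S^3$ is attained by an embedded surface, and $\beta_m\to8\pi$ as $m\to\infty$.

**(D)** [S, §§3–4] Let $S_j\subset S^3$ be smooth embedded tori with $\mathcal W(S_j)\to\beta_1$. After Möbius transformations, a subsequence converges in Hausdorff distance to a smooth embedded torus of energy $\beta_1$.

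The sources state (C) and (D) in $\mathbb R^3$. They transfer to $S^3$ by stereographic projection.

**(E)** [BZ1, Theorem 1.1] There is $\varepsilon>0$ with the following property. Let an integral 2-varifold in $\mathbb R^4$ satisfy $0\in\operatorname{spt}\mu$, $\mu(B_1)\le(1+\varepsilon)\pi$ and $\|\vec H\|_{L^2(B_1,\mu)}\le\varepsilon$. Then a neighbourhood of $0$ in $\operatorname{spt}\mu$ has a bi-Lipschitz conformal $W^{2,2}$ parametrization by a disc.

We use (E) only to put charts on each individual varifold. It is not needed for smooth surfaces.

**(F)** (Hersch's lemma [Her, LY]) For every probability measure $\nu$ on $S^3$ without atoms, there is an orientation-preserving Möbius transformation $\Phi$ with $\int\Phi\,d\nu=0$.

**(G)** (Wente's inequality [W, BC]) For vector-valued $\xi,\eta\in W^{1,2}$, put $\{\xi,\eta\}=\partial_1\xi\cdot\partial_2\eta-\partial_2\xi\cdot\partial_1\eta$. On a disc, the solution of $\Delta v=\{\xi,\eta\}$ with zero boundary values satisfies
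$$\|v\|_{L^\infty}\le C\|\nabla\xi\|_{L^2}\|\nabla\eta\|_{L^2}.\tag{3}$$

Estimate (3) also holds on $T$ when $\Delta_gv=\{\xi,\eta\}$, $\langle v\rangle=0$, and $g$ is constant with $\frac12g_0\le g\le2g_0$. To see this, note first that Fourier series give $\|v\|_{L^2}\le C\|\{\xi,\eta\}\|_{L^1}$, since $\sum_{k\in\mathbb Z^2\setminus0}|k|^{-4}<\infty$. Lift $v$ to a $g$-disc of radius $20$ in the plane and subtract the solution given by (G). The difference is $g$-harmonic. It is therefore bounded by a multiple of its $L^2$ norm on the concentric disc of radius $10$, which covers $T$.

## 3. Proof of Theorem 2

In this section $\nabla=(\partial_\theta,\partial_\varphi)$, norms are taken with respect to the mean $\langle\cdot\rangle$, and $\|\cdot\|$ is the $L^2$ norm. All constants, including those in $O(\cdot)$, are absolute. Since $\langle\rho\rangle=1$,
$$a=\|f_\theta\|^2,\qquad b=\langle f_\theta\cdot f_\varphi\rangle,\qquad c=\|f_\varphi\|^2 .$$
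Put
$$E=a+c-1,\qquad t=a-c,\qquad J=2\sqrt{ac-b^2},\qquad Q=\langle\rho|H|^2\rangle .$$
The area of $f$ is $2\pi^2J$, and
$$\mathcal W(f)=2\pi^2J\,(1+\tfrac14Q),\qquad J^2=(1+E)^2-t^2-4b^2.\tag{4}$$

### Step 1. The area

Since $\langle f\rangle=0$, we can write $f=p+r$, where $p$ contains the Fourier modes with $|k|=1$ and $r$ those with $|k|^2\ge2$. Parseval's identity gives
$$1=\|p\|^2+\|r\|^2,\qquad a+c=\|p\|^2+\|\nabla r\|^2,\qquad b=\langle r_\theta\cdot r_\varphi\rangle .$$
Hence
$$E=\|\nabla r\|^2-\|r\|^2\ge\tfrac12\|\nabla r\|^2\ge\max\{\|r\|^2,|b|\}.\tag{5}$$
In particular $E\ge0$. Define
$$\sigma=\sqrt{E+t^2}.$$

By (4) we have $J\le1+\varepsilon_0$. Also $1+E=K(g)J$ and $t^2\le(K(g)^2-1)J^2$. Thus $\sigma^2\le C\varepsilon_0$, so $\sigma$ is as small as we wish. Now (4) and (5) give
$$|g-g_0|\le C\sigma,\qquad J=1+E-\tfrac12t^2+O(\sigma^4).\tag{6}$$

### Step 2. The rotation

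The components of $f_0$ span the modes with $|k|=1$, so $p=Af_0$ for a real $4\times4$ matrix $A$. Put $S=A^{\mathsf T}A-I$. Then
$$f_0\cdot Sf_0=|p|^2-|f|^2=-r\cdot(f+p),$$
$$\tfrac14(S_{11}+S_{22})=\|p_\theta\|^2-\tfrac12=a-\tfrac12-\|r_\theta\|^2 .$$
By (5) and (6),
$$\|f_0\cdot Sf_0\|_{L^1}+|S_{11}+S_{22}|\le C\sigma .$$

The left side is a norm on symmetric $4\times4$ matrices. Indeed, if $f_0\cdot Sf_0\equiv0$, then comparing Fourier coefficients gives $S=s\operatorname{diag}(1,1,-1,-1)$, and $S_{11}+S_{22}=0$ forces $s=0$. Therefore $|S|\le C\sigma$.

By polar decomposition there is $R\in O(4)$ with $RA=\sqrt{I+S}=I+O(\sigma)$. Replace $f$ by $Rf$, and put
$$h=f-f_0,\qquad w=\sqrt\rho-1 .$$
Since $|\nabla f|^2=(1+E)\rho$ and $|\nabla f_0|=1$, we have $|w|\le|\nabla h|+E$. Together with (5), this gives
$$\|h\|_{W^{1,2}}+\|w\|\le C\sigma.\tag{7}$$

### Step 3. One test function

Let $n=\frac1{\sqrt2}(e^{i\theta},-e^{i\varphi})$ be the unit normal of the Clifford torus. We have
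$$\Delta_g=\frac4{J^2}\,(c\,\partial_\theta^2-2b\,\partial_\theta\partial_\varphi+a\,\partial_\varphi^2),$$
and therefore
$$\Delta_gf_0=\frac2{J^2}\big(tn-(1+E)f_0\big)=2tn-2f_0+O(\sigma^2).$$
Subtracting this from (2) gives
$$(\Delta_g+2)h=\rho H-2(\rho-1)f-2tn+O(\sigma^2),\tag{8}$$
where the error is bounded pointwise.

Take the scalar product of (8) with $n$ and average. Since $(\Delta_{g_0}+2)n=0$, estimates (6) and (7) show that the left side contributes
$$\langle h\cdot(\Delta_g+2)n\rangle=O(\sigma^2).$$
Next, $\rho-1=2w+w^2$, and $|f\cdot n|\le\min\{|h|,1\}$ because $f_0\cdot n=0$. Hence
$$|\langle(\rho-1)f\cdot n\rangle|\le2\|w\|\,\|h\|+\|w\|^2\le C\sigma^2 .$$
We conclude that $\langle\rho H\cdot n\rangle=2t+O(\sigma^2)$. Since $\langle\rho\rangle=1$, the Cauchy–Schwarz inequality gives
$$Q\ge4t^2-C\sigma^3 .$$

This outweighs the negative term in (6). Indeed, for small $\varepsilon_0$,
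$$1+\frac{\delta^2}{2\pi^2}\ \ge\ J(1+\tfrac14Q)\ \ge\ 1+E+\tfrac12t^2-C\sigma^3\ \ge\ 1+\tfrac14\sigma^2 .$$
Thus $\sigma\le\delta$. Then $J\ge1-C\delta^2$ by (6), and the first inequality in the last display bounds $Q$. We have proved
$$\sigma\le\delta,\qquad Q\le C\delta^2.\tag{9}$$

### Step 4. Second derivatives and the conformal factor

Let $\Lambda=\|\rho\|_{L^\infty}$. At this point we know only that $1\le\Lambda<\infty$. We have
$$\|\rho H\|\le\sqrt{\Lambda Q},\qquad\|\rho-1\|\le2\sqrt\Lambda\,\|w\| .$$
So Parseval's identity and (7)–(9) give
$$\|\nabla^2h\|\le C\|\Delta_gh\|\le C\sqrt\Lambda\,\delta.\tag{10}$$

Every smooth map $f:T\to\mathbb R^4$ satisfies the classical identity
$$\partial_\theta\partial_\varphi(f_\theta\cdot f_\varphi)-\tfrac12\partial_\varphi^2|f_\theta|^2-\tfrac12\partial_\theta^2|f_\varphi|^2=f_{\theta\theta}\cdot f_{\varphi\varphi}-|f_{\theta\varphi}|^2=\{f_\theta,f_\varphi\}.$$
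By density it holds in distributions for all $f\in W^{2,2}$. For our map, the left side is $-\frac18J^2\Delta_g\rho$. Since $\{f_{0,\theta},f_{0,\varphi}\}=0$, we obtain
$$-\tfrac18J^2\,\Delta_g(\rho-1)=\{h_\theta,f_\varphi\}+\{f_{0,\theta},h_\varphi\}.$$
The function $\rho-1$ has mean zero. Wente's inequality on $T$ and (10) therefore give
$$\|\rho-1\|_{L^\infty}\le C\|\nabla^2h\|\,\big(1+\|\nabla^2h\|\big)\le C\Lambda\delta\le C\delta\,\big(1+\|\rho-1\|_{L^\infty}\big).$$
The last norm is finite, so for small $\varepsilon_0$ it can be absorbed into the left side. Thus $\|\rho-1\|_{L^\infty}\le C\delta$, and in particular $\Lambda\le2$. Now (6), (7), (9) and (10) give $|g-g_0|+\|h\|_{W^{2,2}}\le C\delta$. ∎

## 4. The conformal class is nearly square

It remains to prove a qualitative statement.

**Proposition 3.** *For every $\varepsilon>0$ there is $\delta_1>0$ with the following property. If $V$ is as in Theorem 1 and $\mathcal W(V)\le2\pi^2+\delta_1^2$, then there is a homeomorphism $f:T\to\Sigma$ which is a weak immersion, has $\mathcal W(f)=\mathcal W(V)$, and is conformal for a constant metric $g$ with $K(g)\le1+\varepsilon$.*

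We first recall the standard mollification argument of Schoen and Uhlenbeck [SU]; see also [KL, §2].

**Lemma 4.** *Every weak immersion $f:M\to S^3$ is a $W^{2,2}$ limit of smooth immersions $f_s:M\to S^3$, as $s\to0$, which satisfy (1) with $\lambda$ independent of $s$. Moreover $\mathcal W(f_s)\to\mathcal W(f)$, and $\mathcal W(\Phi\circ f)=\mathcal W(f)$ for every Möbius transformation $\Phi$.*

*Proof.* Take a partition of unity $\chi_i$ subordinate to a finite atlas. Let $F_{i,s}$ be the mollification of $f$ at scale $s$ in the $i$-th chart, and put $F_s=\sum\chi_iF_{i,s}$. Then $F_s\to f$ in $W^{2,2}$ and uniformly. Since $\sum d\chi_i=0$ and $f$ is Lipschitz, $dF_s=\sum\chi_i\,dF_{i,s}+O(s)$. The Poincaré inequality in dimension two now gives, in local coordinates,
$$\frac1{s^2}\int_{B_s(x)}|df(y)-dF_s(x)|^2\,dy\le C\int_{B_{Cs}(x)}|\nabla^2f|^2+Cs^2 .$$
Here $C$ may depend on $f$ and the atlas. The right side tends to $0$ uniformly in $x$.

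Thus $(F_s(x),dF_s(x))$ is uniformly close to a value $(f(y),df(y))$ at which $df$ is tangent to $S^3$ and (1) holds. For small $s$, the maps $f_s=F_s/|F_s|$ therefore satisfy (1) uniformly, and they converge to $f$ in $W^{2,2}$.

The vector $(\det\gamma)^{1/4}\vec H$ is linear in the second derivatives, with coefficients that depend continuously on the first derivatives. Along $f_s$ these coefficients are bounded and converge in measure. Hence $\mathcal W(f_s)\to\mathcal W(f)$. The same argument applies to $\Phi\circ f_s\to\Phi\circ f$, which proves the invariance. ∎

*Proof of Proposition 3.*

**Step 1. $\Sigma$ is a conformally parametrized torus.** Since the density is one and $\vec H\in L^2$, result (E) applies at each point of $\Sigma$ after rescaling. The transition maps between the resulting charts are bi-Lipschitz and conformal almost everywhere, hence locally holomorphic or antiholomorphic. So $\Sigma$ becomes a closed smooth surface with a conformal structure, and its inclusion in $S^3$ is a conformal weak immersion.

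In such a chart $\phi$, a vector field $X$ with small support satisfies
$$\int\operatorname{div}_\Sigma X\,d\mu=\int\nabla(X\circ\phi)\cdot\nabla\phi=-\int(X\circ\phi)\cdot\Delta\phi .$$
By (2), the inclusion therefore has the same mean curvature and energy as $V$.

By (B) and (C), we have $\beta_1=2\pi^2$ and $\beta_*:=\inf_{m\ge2}\beta_m\in(2\pi^2,8\pi]$. Suppose that $2\pi^2+\delta_1^2<\beta_*$. Lemma 4 gives smooth immersions of $\Sigma$ with energy below $\beta_*$. By (A), $\Sigma$ is connected and these immersions are embeddings. Hence $\Sigma$ is orientable and has genus one. Uniformization gives a parametrization $f:T\to\Sigma$ that is conformal for a constant metric.

**Step 2. Reduction to smooth tori near the Clifford torus.** Suppose the proposition fails for some $\varepsilon$. Take counterexamples $V_j$ with $\mathcal W(V_j)\le2\pi^2+o(1)$, and parametrizations $f_j$ as in Step 1. In this proof we scale their constant metrics so that $\det g_j=1$.

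By Lemma 4, (A), (B) and bounded convergence, there are smooth embeddings $\tilde f_j:T\to S^3$ with $\mathcal W(\tilde f_j)\to2\pi^2$ whose induced metrics $\gamma_j$ satisfy
$$\Big\langle\frac{\gamma_j}{\sqrt{\det\gamma_j}}\Big\rangle\le(1+\tfrac1j)\,g_j\tag{11}$$
as quadratic forms. Möbius transformations preserve these properties. By (D) and (B), we may therefore assume that $S_j=\tilde f_j(T)$ is at Hausdorff distance less than $\eta_j\to0$ from the Clifford torus. In particular, $S_j$ lies in
$$U_j=\{(\cos\tau\,e^{i\theta},\ \sin\tau\,e^{i\varphi}):|\tau-\tfrac\pi4|<\eta_j\}.$$
Define $\Pi(z_1,z_2)=(\arg z_1,\arg z_2)$ and $P_j=\Pi\circ\tilde f_j:T\to T$.

**Step 3. $P_j$ has nonzero degree.** Let $\Omega$ be either component of $S^3\setminus S_j$. Let $N$ be its inner unit normal and $\kappa_1,\kappa_2$ the corresponding principal curvatures. Every point of $S^3$ is within $\pi/4$ of the Clifford torus. So every $x\in\Omega$ has the form
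$$x=\cos s\;y+\sin s\;N(y),\qquad 0<s\le\tfrac\pi4+\eta_j,$$
where $y$ is a point of $S_j$ nearest to $x$. At such $(y,s)$, the Jacobian of this map is
$$(\cos s-\kappa_1\sin s)(\cos s-\kappa_2\sin s)\le\big(\cos s-\tfrac{\kappa_1+\kappa_2}2\sin s\big)^2\le1+\tfrac14|H|^2 ,$$
and both factors on the left are nonnegative because $y$ is nearest to $x$. This is the pointwise bound of Heintze–Karcher [HK] and Ros [R]. The area formula gives
$$\operatorname{vol}\Omega\le(\tfrac\pi4+\eta_j)\,\mathcal W(S_j)=(\tfrac\pi4+o(1))\,2\pi^2 .$$

The set $S^3\setminus U_j$ consists of two solid tori of total volume $2\pi^2-o(1)$. Since $\pi/4<1$, they lie on different sides of $S_j$ for large $j$. The fibre of $\Pi$ over a regular value of $P_j$ is an arc that joins these solid tori and is transverse to $S_j$. It therefore meets $S_j$ an odd number of times, and $\deg P_j$ is odd.

**Step 4. Length and area.** Lift $P_j$ to the plane as $x\mapsto L_jx+(\text{a periodic map})$. Then $L_j=\langle dP_j\rangle$ is an integer matrix with $\det L_j=\deg P_j\ne0$.

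On $U_j$, each component of $\Pi$ has gradient of length $\sqrt2+o(1)$. Also
$$\langle\sqrt{\det\gamma_j}\rangle=\frac{\operatorname{Area}(S_j)}{4\pi^2}\le\frac{\mathcal W(S_j)}{4\pi^2}=\tfrac12+o(1).$$
Let $\ell$ be a row of $L_j$ and let $X\in\mathbb R^2$. By Cauchy–Schwarz and (11),
$$\begin{aligned}
\ell(X)^2&\le(2+o(1))\,\Big\langle\sqrt{\gamma_j(X,X)}\Big\rangle^2\\
&\le(2+o(1))\,\big\langle\sqrt{\det\gamma_j}\big\rangle\,\Big\langle\frac{\gamma_j(X,X)}{\sqrt{\det\gamma_j}}\Big\rangle\le(1+o(1))\,g_j(X,X),
\end{aligned}$$
where $o(1)$ is independent of $X$.

So both diagonal entries of the positive definite matrix $G_j=L_jg_j^{-1}L_j^{\mathsf T}$ are at most $1+o(1)$. Its determinant is the positive integer $(\det L_j)^2$. Hence $\det L_j=\pm1$ for large $j$, and $K(G_j)\to1$.

Thus $L_j$ defines a diffeomorphism of $T$. The parametrization $f_j\circ L_j^{-1}$ is conformal for the constant metric $G_j^{-1}$, and $K(G_j^{-1})=K(G_j)\to1$. This contradicts the choice of $V_j$. ∎

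## 5. Proof of Theorem 1

Apply Proposition 3 with $\varepsilon=\varepsilon_0$, and take $\delta_0\le\min\{\delta_1,\varepsilon_0\}$. The resulting map $f$ is injective, so the image under $f$ of the normalized measure $d\theta\,d\varphi/4\pi^2$ has no atoms. By (F), we may compose $f$ with a Möbius transformation so that $\langle f\rangle=0$. This changes neither the conformal class nor, by Lemma 4, the energy.

Write $f^*g_{S^3}=\rho g$ with $\langle\rho\rangle=1$, and apply Theorem 2. For small $\delta_0$, the map $Rf$ and the function $u=\frac12\log\rho$ satisfy all the estimates of Theorem 1.

The Möbius transformation can be taken to preserve orientation. If $\det R=-1$, compose also with $(z_1,z_2)\mapsto(\bar z_1,z_2)$ and replace $\theta$ by $-\theta$. This fixes $f_0$ and preserves the estimates. ∎

**Remark.** The constant $C$ comes from §3 alone and could be computed. Compactness enters only through $\delta_0$. Theorem 2 also holds for maps into $S^d$, $d\ge3$, with $R\in O(d+1)$ and constants independent of $d$. The only change in its proof is that $A$ is a $(d+1)\times4$ matrix.
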